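\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{cubic}{Cubic form theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On persistence of singularities along generalized characteristics of Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle absorbed by a shock of a viscosity solution can be continued as a generalized characteristic. If the Hamiltonian is quadratic in momentum, the particle stays in the singular set forever. Whether this holds for all Tonelli Hamiltonians is known as the problem of global propagation of singularities.

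We show that the answer is negative. For every nonquadratic Tonelli Hamiltonian $H(p)$ in dimension $d\ge2$ there are a $C^\infty$ initial datum and a generalized characteristic that travels along a shock and then arrives at a point of differentiability. The same happens for distance functions and weak KAM solutions in dimension three and higher. We also prove, for all Tonelli Hamiltonians, that a generalized characteristic issued from a shock is singular at almost every later time, and at every later time if the data are analytic. The mean square strength of the shock cannot decay faster than $1/\log(1/\tau)$, where $\tau$ is the remaining time, and our examples attain this rate. Both parts rest on Khanin and Sobolevski's description of self-consistent velocities as centers of Bregman balls.

\medskip\noindent
\textbf{Keywords:} Hamilton--Jacobi equation, generalized characteristics, propagation of singularities, Lagrangian action, weak KAM theory.

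\noindent
\textbf{Mathematics Subject Classification:} 35F21, 35A21, 49L25, 37J51.
\end{abstract}

\section{Introduction}

\subsection{The Hamilton--Jacobi equation and propagation of singularities}

The Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
  \frac{\partial\phi}{\partial t}+H(x,\nabla\phi)=0,
\end{equation}
with a Hamiltonian convex in momentum, governs value functions in the calculus of variations, distances in Riemannian and Finsler geometry, and velocity potentials of fluids without pressure. In all these settings the gradient of the solution develops discontinuities, or shocks. It is natural to ask whether a shock, once formed, can heal.

To make the question precise one has to follow a point as it moves inside the shock. The standard tool is the notion of \emph{generalized characteristic}, due to C.~Dafermos \cite{Daf} in one dimension and to P.~Albano and P.~Cannarsa \cite{AC} in general. The latter authors proved that singularities propagate along such curves for a short time. The \emph{global propagation problem} asks:
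\begin{quote}
Does a generalized characteristic issued from a singular point remain singular at all later times?
\end{quote}
The answer is yes in one dimension and for Hamiltonians quadratic in momentum. For general Tonelli Hamiltonians the question is stated as open in the introduction of \cite{CCHWei}; see also \cite[Section~1.5]{CCHW}.

In this paper we show that the answer is no. Among Tonelli Hamiltonians $H(p)$, the known cases are the only ones in which global propagation holds for all smooth data (Theorem~\ref{thm:example}). The stationary version of the problem has a negative answer too, on every closed manifold of dimension at least three (Theorem~\ref{thm:stationary}).

We also determine how fast the healing can be. For any Tonelli Hamiltonian, a shock carried by a generalized characteristic weakens at most logarithmically, and the regular times form a null set (Theorem~\ref{thm:log}). It follows that the problem has a positive answer for analytic data (Corollary~\ref{cor:analytic}). Our examples attain the logarithmic rate.

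\subsection{The variational construction and generalized characteristics}

Throughout, $H$ is a \emph{Tonelli} Hamiltonian: it is $C^\infty$, superlinear in $p$, and $H_{pp}$ is positive definite. The configuration space $M$ is either a closed manifold or $\R^d$; in the second case we take $H=H(p)$. The Lagrangian is $L(x,v)=\max_p\,[p\cdot v-H(x,p)]$, and the gap in Young's inequality is denoted by
\begin{equation}\label{eq:B}
  B(p,v)=H(x,p)+L(x,v)-p\cdot v\ge0 .
\end{equation}
We omit $x$ when no confusion is possible. The quantity $B(p,v)$ is the Bregman divergence between the velocities $v$ and $H_p(p)$, and on bounded sets it is comparable to $|H_p(p)-v|^2$. We call $\{p\colon B(p,v)\le\rho\}$ the \emph{Bregman ball} with center $v$ and radius $\rho$.

Let $\mathcal A_t(y,x)$ be the least action of a curve going from $y$ to $x$ in time $t$. The viscosity solution with a Lipschitz initial datum $\phi_0$ is given by the Lax--Oleinik formula
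\begin{equation}\label{eq:LO}
  \phi(t,x)=\min_y\,[\phi_0(y)+\mathcal A_t(y,x)] .
\end{equation}
A viscosity solution $u$ of $H(x,\nabla u)=c$ on a closed manifold, also called a weak KAM solution, corresponds to the special case $\phi=u-ct$.

We use the following standard facts \cite{CS,Fathi}. The function $\phi$ is locally Lipschitz and semiconcave for $t>0$, and minimizers have bounded speed. If $p_i$, $i\in\mathcal I$, are the terminal momenta of the minimizers arriving at $(t,x)$, then the spatial superdifferential is
\[
  \nabla^+\phi(t,x)=\conv\{p_i\colon i\in\mathcal I\}.
\]
The function $\phi$ is differentiable at $(t,x)$ exactly when this set is a single point. Such points are called \emph{regular}, and all others \emph{singular}. The diameter of $\nabla^+\phi$ is the \emph{strength} of the shock. A \emph{cut point} is a point beyond which no minimizer can be continued as a minimizer. Every singular point is a cut point, but not conversely.

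A \emph{generalized characteristic} is a Lipschitz curve $\gamma$ such that
\begin{equation}\label{eq:GC}
  \dot\gamma(t)\in\conv H_p\bigl(\gamma(t),\nabla^+\phi(t,\gamma(t))\bigr)
  \quad\text{for almost all }t .
\end{equation}
Such curves exist from every point, but in general they are not unique \cite{AC,CY}.

\subsection{The Lagrangian picture of a weakening shock}

In one dimension, persistence of shocks is part of Dafermos' theory \cite{Daf}. For the Euclidean distance function it underlies A.~Lieutier's theorem that a bounded open set is homotopy equivalent to its medial axis \cite{Lie}. It was proved for Riemannian distances in \cite{ACNS}, for the evolutionary equation with a quadratic Hamiltonian in \cite{CMS}, and for wider classes of Hamiltonians quadratic in momentum in \cite{Alb,CCHWei}. The method of \cite{ACNS,CMS} is to estimate the minimum of the Hamiltonian over the superdifferential along the curve. We estimate the same quantity, but only in the mean.

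For general Tonelli Hamiltonians, Albano \cite{Alb} proved propagation of the closure of the singular set. Cannarsa, Cheng, Hong and Wang \cite{CCHW} proved that the cut locus of a weak KAM solution is invariant along all generalized characteristics. For the narrower class of \emph{strict} characteristics they also showed that the singular times have positive measure in every interval. A different family of singular curves, built from Lax--Oleinik operators, was introduced in \cite{CC} and applied to topology in \cite{CCF}. See \cite{CH} for a recent survey and \cite{CCHWei2} for further work on the cut locus.

Our approach comes from the paper of K.~Khanin and A.~Sobolevski \cite{KS}, which extends a construction of I.~Bogaevsky \cite{Bog} and is concerned with a different question, the selection of velocities inside shocks. They observe that a velocity must be consistent with the branches of the solution that the particle keeps in view as it moves. Vanishing viscosity selects the \emph{admissible} velocity $v^*$, which is the center of the smallest Bregman ball containing all the $p_i$. The radius of this ball is the least possible growth rate of the surplus of action over $\phi$ (see also \cite{SA}). Strict characteristics are the curves that move with velocity $v^*$. Weak noise leads instead to a self-consistent convex combination $v^\dagger$ of the velocities $H_p(p_i)$. Both velocities are allowed by \eqref{eq:GC}.

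The small difference between them decides the propagation problem. Here is the mechanism, described informally. A particle on a shock with two momenta $p_\pm$ sees both of them on a Bregman sphere centered at its own velocity. For $v^*$ the chord $[p_-,p_+]$ passes through the central momentum. For $v^\dagger$ it misses that point by a distance of the order of its squared length. This offset allows the ball to shrink as its center moves sideways, at a relative rate proportional to the distance covered. To shrink the ball to a point, the center has to cover an infinite distance, and the chord must stay out of the balls visited before. A slowly converging spiral meets both requirements.

\subsection{Outline of the paper}

In Section~\ref{sec:surplus} we compare the surplus action of a generalized characteristic with the radius of the smallest Bregman ball. This gives the logarithmic bound and the positive results.

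In Section~\ref{sec:example} we prescribe a spiralling family of Bregman balls and find a smooth initial datum that realizes it. Section~\ref{sec:stationary} transfers the example to distance functions and weak KAM solutions. The last section discusses some remaining questions.

The letters $c$, $C$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

\section{Surplus action along generalized characteristics}
\label{sec:surplus}

\subsection{Smooth branches and admissible velocities}

Fix a point $(T,x_T)$ with $T>0$ and work in a coordinate chart around it. Short extremals of bounded speed are unique minimizers without conjugate points. Hence $\mathcal A_t(y,x)$ is smooth when $t$ is small and $|x-y|/t$ is bounded by a given constant (cf.\ \cite{CC}). By the semigroup property there are $\delta>0$, a neighbourhood $U$ of $(T,x_T)$ and a closed ball $Y$ such that in $U$
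\begin{equation}\label{eq:branches}
  \phi=\min_{y\in Y}\psi_y,\qquad
  \psi_y(t,x)=\phi(T-\delta,y)+\mathcal A_{t-T+\delta}(y,x).
\end{equation}
Each \emph{branch} $\psi_y$ is a classical solution of \eqref{eq:HJ}, and $\nabla\psi_y(t,x)$ is smooth in $(t,x,y)$ with bounded derivatives. The point $y$ is recovered from this momentum by running the Hamiltonian flow backwards, so
\begin{equation}\label{eq:twist}
  |\nabla\psi_y-\nabla\psi_{y'}|\asymp|y-y'|\quad\text{in }U .
\end{equation}
A branch is \emph{active} at a point if it attains the minimum there. The momenta $p_i$ are the gradients of the active branches.

We need the following result \cite[Theorem~1]{KS}. \emph{The function $v\mapsto\max_{i\in\mathcal I}B(p_i,v)$ has a unique point of minimum $v^*$, and the momentum $L_v(x,v^*)$ is a convex combination of those $p_i$ at which the maximum is attained for $v=v^*$.} Denote the minimal value by $\rho^*(t,x)$. Since $B(p,v)\asymp|H_p(p)-v|^2$,
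\begin{equation}\label{eq:rhodiam}
  \rho^*\asymp(\operatorname{diam}\nabla^+\phi)^2 .
\end{equation}
For any convex combination $\bar p=\sum\lambda_ip_i$ and any $v$, definition \eqref{eq:B} gives
\begin{equation}\label{eq:J}
  \sum\lambda_iB(p_i,v)=J+B(\bar p,v),\qquad
  J:=\sum\lambda_iH(p_i)-H(\bar p).
\end{equation}
Taking $v=v^*$ we see that $J\le\rho^*$ for all weights $\lambda_i$, with equality for the weights supplied by the quoted theorem.

The \emph{surplus action} of a Lipschitz curve $\gamma$ is the nondecreasing Lipschitz function
\[
  S(t)=\int_{t_0}^tL(\gamma,\dot\gamma)\,\diff s-\phi(t,\gamma(t)).
\]
For a classical solution $\psi$ of \eqref{eq:HJ} we have, almost everywhere,
\begin{equation}\label{eq:chain}
  L(\gamma,\dot\gamma)-\frac{\diff}{\diff t}\psi(t,\gamma)=B(\nabla\psi,\dot\gamma).
\end{equation}
The first lemma shows that $\rho^*$ bounds the growth of $S$ from below over finite intervals, and not just infinitesimally.

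\begin{lemma}\label{lem:lower}
Let the graph of a Lipschitz curve $\gamma$ over $[t,t']$ lie in $U$. Then
\[
  S(t')-S(t)\ge(t'-t)\,\mathrm e^{-C(t'-t)}\rho^*(t,\gamma(t)),
\]
where $C$ depends only on the branches \eqref{eq:branches}, on $H$, and on the Lipschitz constant of $\gamma$.
\end{lemma}

\begin{proof}
Choose finitely many branches $\psi_{y_i}$ active at $(t,\gamma(t))$ and weights $\lambda_i$ for which $J=\rho^*$. Keep the branches and the weights fixed. For $s\in[t,t']$ put $p_i(s)=\nabla\psi_{y_i}(s,\gamma(s))$, and define $\bar p(s)$ and $J(s)$ as in \eqref{eq:J}. Each $\psi_{y_i}$ majorizes $\phi$ and agrees with it at $(t,\gamma(t))$. Therefore \eqref{eq:chain} and \eqref{eq:J} give
\begin{equation}\label{eq:SJ}
  S(t')-S(t)\ge\int_t^{t'}\sum\lambda_iB(p_i(s),\dot\gamma(s))\,\diff s\ge\int_t^{t'}J(s)\,\diff s .
\end{equation}

Let $V=\sum_{i,j}\lambda_i\lambda_j|y_i-y_j|^2$. By strict convexity and \eqref{eq:twist},
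\[
  J(s)\asymp\sum\lambda_i|p_i-\bar p|^2\asymp V .
\]
Smoothness in $y$ gives also $\sum\lambda_i|\dot p_i-\dot{\bar p}|^2\le CV$. Now
\begin{align*}
  \dot J={}&\Bigl(\sum\lambda_iH_x(p_i)-H_x(\bar p)\Bigr)\cdot\dot\gamma
  +\Bigl(\sum\lambda_iH_p(p_i)-H_p(\bar p)\Bigr)\cdot\dot{\bar p}\\
  &+\sum\lambda_i\bigl(H_p(p_i)-H_p(\bar p)\bigr)\cdot(\dot p_i-\dot{\bar p}).
\end{align*}
The first two terms are $O(V)$ by Taylor's formula at $\bar p$, in which the linear parts cancel. The third is $O(V)$ by the Cauchy--Schwarz inequality. Thus $|\dot J|\le CJ$, so $J(s)\ge\mathrm e^{-C(s-t)}J(t)$. Inserting this in \eqref{eq:SJ} proves the lemma.
\end{proof}

\subsection{Self-consistency of generalized characteristics}

A generalized characteristic need not move with the admissible velocity. Nevertheless its surplus action grows at nearly the minimal rate. We write $\rho^*(t)$ for $\rho^*(t,\gamma(t))$ and $\Delta(t)$ for the diameter of $\nabla^+\phi(t,\gamma(t))$.

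\begin{lemma}\label{lem:upper}
Let $\gamma$ be a generalized characteristic with graph in $U$. Then for almost all $t$
\[
  \rho^*(t)\le\dot S(t)\le\rho^*(t)+C\rho^*(t)^2 .
\]
\end{lemma}

\begin{proof}
Take $t$ at which $\gamma$ and $\phi(\cdot,\gamma(\cdot))$ are differentiable, $\dot S=L-\diff\phi/\diff t$, and \eqref{eq:GC} holds. Put $v=\dot\gamma(t)$. For every active branch, the difference $\psi_y-\phi$ along $\gamma$ has a minimum at $t$, so its derivative vanishes. By \eqref{eq:chain},
\begin{equation}\label{eq:sphere}
  B(p_i,v)=\dot S(t)\quad\text{for all }i\in\mathcal I .
\end{equation}
In other words, all the momenta lie on one Bregman sphere centered at $v$. In particular $\dot S\ge\rho^*$.

By \eqref{eq:GC}, $v=\sum\alpha_jH_p(\tilde p_j)$ is a finite convex combination with $\tilde p_j\in\nabla^+\phi$. Let $\bar p=\sum\alpha_j\tilde p_j$. Taylor's formula gives $|v-H_p(\bar p)|\le C\Delta^2$, and so $B(\bar p,v)\le C\Delta^4$. Write $\bar p=\sum\lambda_ip_i$ and average \eqref{eq:sphere} with these weights. By \eqref{eq:J},
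\[
  \dot S=J+B(\bar p,v)\le\rho^*+C\Delta^4 ,
\]
and it remains to use \eqref{eq:rhodiam}.
\end{proof}

\subsection{The logarithmic bound}

The two lemmas bound the present rate of surplus action by its future average, with a quadratic error. This error can accumulate only slowly.

\begin{theorem}[logarithmic bound]\label{thm:log}
Let $\phi$ be given by \eqref{eq:LO}, and let $\gamma\colon[t_0,t_1]\to M$, $t_0>0$, be a generalized characteristic issued from a cut point, for instance from a singular point. Then $(t,\gamma(t))$ is singular for almost all $t\in[t_0,t_1]$. Moreover, there is $c>0$ such that for every $T\in(t_0,t_1]$
\begin{equation}\label{eq:log}
  \liminf_{h\downarrow0}\ \frac{\log(1/h)}{h}\int_{T-h}^T\Delta(t)^2\,\diff t\ \ge\ c .
\end{equation}
\end{theorem}

\begin{proof}
By compactness there is $h_0\in(0,1)$ such that both lemmas apply, with common constants, on every subinterval of length at most $h_0$. They show in particular that $\dot S\asymp\Delta^2$ almost everywhere.

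Suppose first that $t_*$ is a singular time and $t_*<T\le t_*+h_0$. On $[t_*,T)$ consider the bounded, locally Lipschitz function
\[
  m(t)=\frac{S(T)-S(t)}{T-t}.
\]
Lemma~\ref{lem:lower} gives $\rho^*(t)\le\mathrm e^{C(T-t)}m(t)$, and in particular $m(t_*)>0$. Together with Lemma~\ref{lem:upper} it yields
\begin{equation}\label{eq:Sm}
  \dot S\le m+C(T-t)\,m+Cm^2\quad\text{almost everywhere.}
\end{equation}
Since $\dot m=(m-\dot S)/(T-t)$, as long as $m>0$ we have
\[
  \frac{\diff}{\diff t}\frac1m\le\frac Cm+\frac C{T-t}.
\]
Gronwall's inequality now gives
\begin{equation}\label{eq:mlog}
  \frac1{m(t)}\le\frac C{m(t_*)}+C\log\frac{T-t_*}{T-t}.
\end{equation}
Thus $m$ stays positive on $[t_*,T)$, and \eqref{eq:log} holds at $T$ with a constant independent of $t_*$ and $T$. In particular singular times accumulate at $T$ from the left.

Next, $S$ is not constant on any interval $[t_0,t]$, for otherwise $\gamma$ would continue a minimizer beyond the cut point. Hence there are singular times arbitrarily close to $t_0$. By the previous step, each singular time $t_*\le t_1-h_0$ is followed by another one in $(t_*+h_0/2,t_*+h_0)$. So every $T\in(t_0,t_1]$ is preceded by a singular time within distance $h_0$, and \eqref{eq:log} follows.

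Finally, suppose that the regular times have positive measure, and let $T\in(t_0,t_1)$ be one of their points of density. Define $m$ as above, take $t$ close to $T$, and put $t'=(t+T)/2$. Since $S$ is nondecreasing, $m\le2m(t)$ on $[t,t']$. By \eqref{eq:Sm}, $\dot S\le Cm(t)$ almost everywhere on this interval. Also $\dot S=0$ at almost every regular time. Therefore, as $t\uparrow T$,
\[
  m(t)=\frac12m(t')+\frac1{T-t}\int_t^{t'}\dot S\,\diff s\le\frac12m(t')+o(1)\,m(t).
\]
Hence $m(t')\ge\frac32m(t)$ for all $t$ close to $T$. This is impossible for a positive bounded function.
\end{proof}

The theorem shows that a particle can leave the singular set only through a point where $\nabla\phi$ has a very poor modulus of continuity. Analytic problems have no such points.

\begin{corollary}[analytic data]\label{cor:analytic}
If $M$, $H$ and $\phi_0$ are real analytic, then a generalized characteristic issued from a cut point is singular at all later times. The same holds for any solution \eqref{eq:LO} that is subanalytic for $t>0$.
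\end{corollary}

\begin{proof}
Let $X(t,y)$ be the extremal issued from $y$ with momentum $\nabla\phi_0(y)$, and let $\Phi(t,y)$ be its action plus $\phi_0(y)$. Both maps are analytic, and
\[
  \phi(t,x)=\min\{\Phi(t,y)\colon X(t,y)=x\}.
\]
For $(t,x)$ in a compact set, $y$ may be confined to a fixed compact subanalytic set. So $\phi$ is subanalytic, and it suffices to prove the second assertion.

Suppose that $z_0=(T,\gamma(T))$ is regular for some $T>t_0$. The graph $\{(z,p)\colon p\in\nabla^+\phi(z)\}$ over a small closed ball around $z_0$ is compact. It is also subanalytic, because it is defined by the semiconcavity inequality with bounded quantifiers. On this graph the function $|p-\nabla\phi(z_0)|$ vanishes wherever $|z-z_0|$ does. By the \L ojasiewicz inequality \cite[Theorem~6.4]{BM}, the first function is at most $C|z-z_0|^\alpha$ for some $\alpha>0$. Hence $\Delta(t)\le C(T-t)^\alpha$ for $t<T$ close to $T$, which contradicts \eqref{eq:log}.
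\end{proof}

\section{Generalized characteristics that leave the singular set}
\label{sec:example}

\subsection{Reduction to a problem in momentum space}

The bound \eqref{eq:log} leaves just enough room for a shock to disappear. We now show that it does disappear for suitable smooth data.

\begin{theorem}[failure of global propagation]\label{thm:example}
Let $d\ge2$, and let $H(p)$ be a Tonelli Hamiltonian on $\R^d$ that is not a quadratic polynomial. There exist a concave Lipschitz datum $\phi_0\in C^\infty(\R^d)$, times $0<t_0<T$, and a $C^1$ generalized characteristic $\gamma\colon[t_0,T]\to\R^d$ such that:
\begin{itemize}
\item[(i)] for $t_0\le t<T$ exactly two minimizers arrive at $(t,\gamma(t))$, and $\dot\gamma(t)$ is a convex combination of their velocities;
\item[(ii)] $\phi$ is differentiable at $(T,\gamma(T))$;
\item[(iii)] $\Delta(t)^2\asymp1/\log\frac1{T-t}$ for $t_0\le t<T$.
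\end{itemize}
\end{theorem}

Together with \cite{Daf,CMS}, this shows that for Hamiltonians $H(p)$ global propagation holds for all smooth data if and only if $d=1$ or $H$ is quadratic. By (i), the curve moves with the weak noise velocity $v^\dagger$ of \cite{KS}. So it satisfies even the smaller inclusion in which only the velocities of minimizers are averaged. By (iii), the rate in Theorem~\ref{thm:log} is sharp.

Call a point $p$ \emph{nonquadric} for $H$ if the cubic polynomial $D^3H(p)[\xi,\xi,\xi]$ is not divisible by the quadratic polynomial $D^2H(p)[\xi,\xi]$. This is a property of the graph of $H$ as a hypersurface in affine space: it says that the Pick form does not vanish at the corresponding point. We use the classical theorem of Maschke, Pick and Berwald in the following form \cite{NP,NS}.

\begin{cubic}
A connected smooth hypersurface in $\R^{d+1}$, $d\ge2$, with definite second fundamental form and no nonquadric points lies in a quadric.
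\end{cubic}

The main construction is local in momentum and is summarized in the next statement.

\begin{proposition}\label{prop:local}
Let $H$ be smooth near $0\in\R^d$, $d\ge2$, with $H(0)=0$, $\nabla H(0)=0$, $D^2H(0)=I$, and let $0$ be nonquadric. There exist $r_0>0$, $\tau_0\in(0,1)$, a $C^\infty$ function $f$ on $\{|p|\le r_0\}$ and a $C^1$ curve $x\colon[0,\tau_0]\to\R^d$ with the following properties. We have $x(0)=0$, $f(0)=0$, and $f>0$ away from the origin. For $0<\tau\le\tau_0$ the function
\begin{equation}\label{eq:target}
  p\mapsto p\cdot x(\tau)+\tau H(p)+f(p)
\end{equation}
has exactly two points of global minimum $p_\pm$. They depend continuously on $\tau$, lie in $\{|p|<r_0/2\}$, and satisfy
\[
  -\frac{\diff x}{\diff\tau}\in\conv\{\nabla H(p_-),\nabla H(p_+)\},\qquad
  |p_+-p_-|^2\asymp\frac1{\log(1/\tau)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
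If $H$ had no nonquadric point, its graph would be a paraboloid or a sheet of a hyperboloid. Superlinearity leaves only a paraboloid with vertical axis, and then $H$ is quadratic. So a nonquadric point $p^0$ exists. Take a matrix $A$ with $A^{\mathsf T}D^2H(p^0)A=I$. The substitution
\[
  \phi(t,x)=p^0\cdot x-tH(p^0)+\tilde\phi\bigl(t,A^{\mathsf T}(x-t\nabla H(p^0))\bigr)
\]
preserves minimizers and generalized characteristics. It reduces the problem to the normalization of Proposition~\ref{prop:local}.

Let $\beta\ge0$ be a smooth convex function on $\{|p|<r_0\}$ that vanishes for $|p|\le r_0/2$ and tends to infinity at the boundary. Choose $T>\tau_0$ so large that $F=TH+f+\beta$ has positive definite Hessian. Then $\nabla F$ is a diffeomorphism of the open ball onto $\R^d$, and
\[
  \phi_0(y)=\min_{|p|<r_0}\,[p\cdot y+F(p)]
\]
is concave, Lipschitz and $C^\infty$. Since $\mathcal A_t(y,x)=tL((x-y)/t)$, exchanging the two minima in \eqref{eq:LO} gives Hopf's formula \cite{Hopf}
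\[
  \phi(t,x)=\min_{|p|<r_0}\,[p\cdot x+(T-t)H(p)+f(p)+\beta(p)] .
\]
The points of minimum here are precisely the momenta of the minimizers arriving at $(t,x)$.

Put $t_0=T-\tau_0$ and $\gamma(t)=x(T-t)$. Adding $\beta$ does not change the points of minimum of \eqref{eq:target}, so (i) and (iii) follow from the proposition. At $(T,0)$ the only point of minimum is $p=0$, which gives (ii).
\end{proof}

The rest of this section proves Proposition~\ref{prop:local}.

\subsection{A spiral of Bregman balls}

Fix $r_0$ such that $\frac12I\le D^2H\le2I$ on $\{|p|\le r_0\}$. All momenta below belong to this ball. Let $L$ be the Legendre transform of $H$ near the origin, and let $Q=D^3L(0)=-D^3H(0)$.

The polynomial $Q[\xi,\xi,\xi]$ is not divisible by $|\xi|^2$. By the Nullstellensatz it is nonzero at some complex isotropic vector, which we may write as $e_1+\mathrm ie_2$ with $e_1,e_2$ orthonormal. Put $e(\theta)=e_1\cos\theta+e_2\sin\theta$. Then the trigonometric polynomial $g(\theta)=Q[e,e,e]$ has a nonzero third harmonic.

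In the plane of $e_1,e_2$ consider the closed curve
\[
  \Gamma(\theta)=k(\theta)e(\theta)+k'(\theta)e'(\theta),\qquad
  k(\theta)=1+\tfrac1{16}\cos(3\theta+\theta_0).
\]
Its velocity is $\Gamma'=(1-\frac12\cos(3\theta+\theta_0))\,e'$. So $\Gamma$ is a convex curve with support function $k$, it surrounds the origin, and $0.9\le|\Gamma|\le1.1$. Define
\[
  G(\theta)=Q[\Gamma',e,e]=\tfrac13\bigl(1-\tfrac12\cos(3\theta+\theta_0)\bigr)g'(\theta).
\]
The function $g'$ has mean zero and a nonzero third harmonic. We can therefore choose $\theta_0$ so that the mean value $b$ of $G$ is \emph{positive}. This is the net gain of the mechanism over one turn.

For large $s$ define the centers and the radii of the balls by
\begin{equation}\label{eq:spiral}
  v(s)=\frac{\Gamma(s)}{\sqrt s},\qquad
  \rho(s)=\exp\Bigl(-\int_1^s\frac{G(r)-b/2}{\sqrt r}\,\diff r\Bigr)\asymp\mathrm e^{-b\sqrt s}.
\end{equation}
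The last relation holds because $G-b$ is periodic with mean zero. All derivatives of $v$ are $O(s^{-1/2})$, all derivatives of $\rho$ are $O(\rho)$, and $\sqrt s\,v'=\Gamma'+O(1/s)$. Put
\[
  q(s)=\nabla L(v(s)),\qquad D(s,p)=B(p,v(s))-\rho(s),\qquad
  \mu(s)=\frac{b\,\rho(s)}{8\sqrt s}.
\]
The ball with parameter $s$ is $\{p\colon D(s,p)\le0\}$. Differentiation gives
\begin{align}
  \partial_sD&=(q-p)\cdot v'-\rho',\label{eq:D1}\\
  \partial_s^2D&=D^2L(v)[v',v']+(q-p)\cdot v''-\rho''.\label{eq:D2}
\end{align}
We take $s\ge s_0$, where $s_0$ will be increased finitely many times. The other constants do not depend on $s_0$. Since $B(p,v(s))\ge\frac14|p-q(s)|^2$, for $s_0$ large
\begin{equation}\label{eq:size}
  D(s,p)\le0\quad\Longrightarrow\quad
  |p-q(s)|\le2\sqrt{\rho(s)}\quad\text{and}\quad
  \frac1{2\sqrt s}\le|p|\le\frac2{\sqrt s}.
\end{equation}

The momenta of the shock will lie on the leading side of the moving sphere, where $\partial_sD<0$. The next lemma shows that this side contains two momenta whose velocities average to the center.

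\begin{lemma}\label{lem:chord}
For $s\ge s_0$ there are momenta $p_\pm(s)$, continuous in $s$, such that
\[
  D(s,p_\pm)=0,\qquad-\partial_sD(s,p_\pm)\ge3\mu(s),\qquad|p_+-p_-|^2\asymp\rho(s),
\]
and $v(s)$ is a convex combination of $\nabla H(p_+)$ and $\nabla H(p_-)$.
\end{lemma}

\begin{proof}
Let $\tilde e(s)$ be obtained from $e(s)$ by subtracting a multiple of $v'(s)$ so that $D^2L(v)[v',\tilde e]=0$. Since $D^2L(v)\to I$ and $e\cdot\Gamma'=0$, we have $\tilde e=e+o(1)$ as $s\to\infty$.

Consider the momenta $p(a)=\nabla L(v+a\tilde e)$ for small real $a$. The function $a\mapsto B(p(a),v)$ vanishes at $a=0$ and has derivative $a\,D^2L(v+a\tilde e)[\tilde e,\tilde e]$. Hence it takes the value $\rho$ at exactly two small points $a_-<0<a_+$. They depend continuously on $s$, and $a_\pm^2=(2+o(1))\rho$. Put $p_\pm=p(a_\pm)$. Then $\nabla H(p_\pm)=v+a_\pm\tilde e$, and all assertions except the inequality are clear.

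In the Taylor expansion of $v'\cdot(p(a)-q)$ the linear term vanishes by the choice of $\tilde e$. Therefore
\[
  v'\cdot(p_\pm-q)=\frac{a_\pm^2}{2\sqrt s}\bigl(Q[\Gamma',e,e]+o(1)\bigr)
  =\frac{\rho}{\sqrt s}\bigl(G(s)+o(1)\bigr).
\]
By \eqref{eq:spiral}, $\rho'=-(G-b/2)\rho/\sqrt s$. So \eqref{eq:D1} gives
\[
  -\partial_sD(s,p_\pm)=\frac{\rho}{\sqrt s}\Bigl(\frac b2+o(1)\Bigr)=(4+o(1))\,\mu .\qedhere
\]
\end{proof}

It remains to decide how much time the particle spends at each value of $s$. We use the density
\[
  w(s)=\exp\bigl(-N\mathrm e^{b\sqrt s}\bigr),
\]
where $N\ge1$ is a constant fixed in the next proof.

\begin{lemma}\label{lem:entrance}
Let $N$ and then $s_0$ be large enough. Suppose that $s>s_0$, $D(s,p)=0$ and $-\partial_sD(s,p)>\mu(s)$. Then
\begin{align}
  &D(r,p)>0&&\text{for }s_0\le r<s,\label{eq:past}\\
  &\int_s^{s'}D(r,p)\,w(r)\,\diff r<0&&\text{for }s<s'\le\infty.\label{eq:future}
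\end{align}
\end{lemma}

\begin{proof}
First let $s-c_1\le r\le s$ and $r\ge s_0$, where $c_1\in(0,1)$ is small. The first term in \eqref{eq:D2}, evaluated at $r$, is at least $1/(10r)$. By \eqref{eq:size},
\[
  |q(r)-p|\le Cc_1r^{-1/2}+2\sqrt{\rho(s)} .
\]
Hence
\[
  \partial_s^2D(r,p)\ge\frac{1/10-Cc_1}{r}-C\mathrm e^{-b\sqrt r/2}>0
\]
once $c_1$ is fixed small and $s_0$ is large. So $D(\cdot,p)$ is convex on this interval. It vanishes at $s$ with negative derivative, which proves \eqref{eq:past} there.

Now let $s_0\le r\le s-c_1$. The gauge function of the convex curve $\Gamma$ is Lipschitz and takes the value $r^{-1/2}$ at $v(r)$. Therefore
\[
  |q(r)-q(s)|\ge c\,|v(r)-v(s)|\ge c\bigl(r^{-1/2}-(r+c_1)^{-1/2}\bigr)\ge c\,r^{-3/2}.
\]
If $D(r,p)\le0$, then \eqref{eq:size} would give $|q(r)-q(s)|\le C\mathrm e^{-b\sqrt r/2}$. This is impossible for $s_0$ large, and \eqref{eq:past} is proved.

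For all $r\ge s$ we have $|q(r)-p|\le Cs^{-1/2}$. So \eqref{eq:D2} gives $\partial_s^2D(r,p)\le2C_1/s$ with a fixed constant $C_1$. Consequently, for $u\ge0$,
\begin{equation}\label{eq:parabola}
  D(s+u,p)\le\frac{C_1}s\,u(u-\kappa),\qquad
  \kappa:=\frac{s\mu(s)}{C_1}\asymp\sqrt s\,\mathrm e^{-b\sqrt s}.
\end{equation}
The function $-w'(r)/w(r)=\frac12Nb\,r^{-1/2}\mathrm e^{b\sqrt r}$ is increasing for large $r$. We can thus fix $N$, independently of $s$, so that it is at least $3/\kappa$ for all $r\ge s$. Then $\omega(u)=w(s+u)\mathrm e^{3u/\kappa}$ is nonincreasing. Hence $u(u-\kappa)\omega(u)\le u(u-\kappa)\omega(\kappa)$ for all $u\ge0$, and by \eqref{eq:parabola}
\[
  \int_s^{s'}D(r,p)w(r)\,\diff r\le\frac{C_1\omega(\kappa)}s\int_0^{s'-s}u(u-\kappa)\mathrm e^{-3u/\kappa}\,\diff u .
\]
As a function of its upper limit, the last integral first decreases from zero and then increases to $-\kappa^3/27$. It is therefore negative, which proves \eqref{eq:future}.
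\end{proof}

\subsection{Construction of the initial datum}

Define the remaining time, the position of the particle, and an auxiliary function by
\[
  \tau(s)=\int_s^\infty w\,\diff r,\qquad
  x(s)=-\int_s^\infty v\,w\,\diff r,\qquad
  E(s,p)=-\int_s^\infty D(r,p)\,w(r)\,\diff r .
\]
Then $-\diff x/\diff\tau=v$, which tends to zero with $\tau$. So $x$, regarded as a function of $\tau$, is $C^1$ up to $\tau=0$ and vanishes there. Since $w(s+1)\le\tau(s)\le Cw(s)$, we have
\begin{equation}\label{eq:taurho}
  \log(1/\tau(s))\asymp\mathrm e^{b\sqrt s}\asymp1/\rho(s).
\end{equation}
By \eqref{eq:B},
\begin{equation}\label{eq:E}
  -E(s,p)=p\cdot x(s)+\tau(s)H(p)+\int_s^\infty\bigl(L(v)-\rho\bigr)w\,\diff r .
\end{equation}
Thus the function \eqref{eq:target} differs from $f-E(s,\cdot)$ by a constant. We need a smooth $f$ that lies above every $E(s,\cdot)$ and touches it at $p_\pm(s)$. We shall obtain it by gluing two majorants.

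The first majorant is the envelope of the family. Let $\Omega$ be the set of momenta $p$ that satisfy the hypotheses of Lemma~\ref{lem:entrance} for some $s$. By \eqref{eq:past} this $s$ is unique, and we denote it by $\sigma(p)$. By the implicit function theorem, $\Omega$ is open and $\sigma$ is smooth. Put $f_0(p)=E(\sigma(p),p)$ on $\Omega$. Since $\partial_sE=Dw$ and $E(\infty,p)=0$, Lemma~\ref{lem:entrance} gives
\begin{equation}\label{eq:f0}
  f_0(p)>0,\qquad f_0(p)>E(s,p)\quad\text{for all }s\ge s_0,\ s\ne\sigma(p).
\end{equation}

The second majorant is $f_1(p)=\exp(-1/|p|^2)$, with $f_1(0)=0$. To check this, take $s_0$ so large that $\rho(r)w(r)\le4\mathrm e^{-4r}$ for $r\ge s_0$. We have $-D\le\rho$, and by \eqref{eq:size} the inequality $D(r,p)\le0$ forces $r\ge1/(4|p|^2)$. Hence for all $s\ge s_0$ and $p\neq0$
\begin{equation}\label{eq:f1}
  E(s,p)\le\int_{1/(4|p|^2)}^\infty4\mathrm e^{-4r}\,\diff r=f_1(p).
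\end{equation}
Also $E(s,0)<0$, because $D(r,0)>0$ by \eqref{eq:size}.

Let $\zeta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Define
\[
  \chi(p)=\zeta\Bigl(\frac{-\partial_sD(\sigma(p),p)}{\mu(\sigma(p))}\Bigr)\,\zeta\bigl(\sigma(p)-s_0\bigr)\quad\text{on }\Omega,
\]
and $\chi=0$ elsewhere. This function is smooth away from the origin. Indeed, suppose that $p_j\to p\ne0$ and $\chi(p_j)\ne0$. The numbers $\sigma(p_j)$ are bounded by \eqref{eq:size}. Any of their limit points $s$ satisfies $s\ge s_0+2$, $D(s,p)=0$ and $-\partial_sD(s,p)\ge2\mu(s)$, so $p\in\Omega$. Thus $\chi$ vanishes near every nonzero point outside $\Omega$.

\begin{lemma}\label{lem:smooth}
The function $f_2=\chi f_0+(1-\chi)f_1$ is $C^\infty$ on $\{|p|\le r_0\}$.
\end{lemma}

\begin{proof}
Only the origin needs attention. On $\Omega$ we have $\nabla\sigma=-\nabla_pD/\partial_sD$. All derivatives of $D$ are bounded, and $|\partial_sD|>\mu\ge c\,\mathrm e^{-2b\sqrt\sigma}$. By induction, the derivatives of order $j\ge1$ of $\sigma$ and $\chi$ are bounded by $C_j\mathrm e^{C_j\sqrt\sigma}$. The derivatives of order $j\ge0$ of $E$ are bounded by $C_j\mathrm e^{C_j\sqrt s}w(s)$.

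By \eqref{eq:size}, $1/(2|p|)\le\sqrt\sigma\le2/|p|$ on $\Omega$. Therefore, for $p\ne0$, the derivatives of $f_2$ of order $j$ are bounded by
\[
  C_j\,\mathrm e^{C_j/|p|}\Bigl(\exp\bigl(-N\mathrm e^{b/(2|p|)}\bigr)+\exp\bigl(-1/|p|^2\bigr)\Bigr).
\]
This tends to zero faster than any power of $|p|$. Hence $f_2$ is smooth and flat at the origin.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:local}. By \eqref{eq:f0} and \eqref{eq:f1}, the function $f_2$ is positive away from the origin and majorizes $E(s,\cdot)$ for every $s\ge s_0$. For $s\ge s_1:=s_0+3$, Lemma~\ref{lem:chord} gives $p_\pm(s)\in\Omega$, $\sigma(p_\pm(s))=s$ and $\chi(p_\pm(s))=1$. Thus $f_2=E(s,\cdot)$ at $p_\pm(s)$.

The set $Z=\{0\}\cup\{p_\pm(s)\colon s\ge s_1\}$ is compact. Like any closed set, it is the zero set of a smooth function $f_3\ge0$. Put $f=f_2+f_3$. For $s\ge s_1$ the function $f-E(s,\cdot)$ is nonnegative and vanishes at $p_\pm(s)$. It has no other zeros. Indeed, it is positive outside $Z$ because of $f_3$, at the origin because $E(s,0)<0$, and at $p_\pm(s')$ with $s'\ne s$ by \eqref{eq:f0}.

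In view of \eqref{eq:E}, the points $p_\pm(s)$ are exactly the points of minimum of \eqref{eq:target}. Take $\tau_0=\tau(s_1)$. For $s_0$ large, the remaining assertions follow from Lemma~\ref{lem:chord}, \eqref{eq:size} and \eqref{eq:taurho}. This proves Proposition~\ref{prop:local} and with it Theorem~\ref{thm:example}.\qed

\section{Distance functions and weak KAM solutions}
\label{sec:stationary}

In \cite{CCHW,CCHWei} the propagation problem is posed for stationary equations. Our example uses only velocities of minimizers, whose directions are determined by the level set of the Hamiltonian. It therefore carries over when time is treated as one more space variable.

Say that a stationary solution \emph{loses a singularity} if it has a generalized characteristic $X\colon[0,\ell]\to M$ such that $X(t)$ is singular for $t<\ell$ and $X(\ell)$ is regular.

\begin{theorem}[stationary equations]\label{thm:stationary}
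Let $n\ge3$. Let $K(P)$ be a Tonelli Hamiltonian on $\R^n$ with $\min K<0$, and suppose that $\Sigma=\{K=0\}$ is not an ellipsoid.
\begin{itemize}
\item[(i)] The equation $K(\nabla u)=0$ has a concave viscosity solution on $\R^n$ that is smooth outside a compact set and loses a singularity.
\item[(ii)] If $\Sigma$ is the dual unit sphere of a norm, there is a bounded convex domain with $C^\infty$ boundary in which the distance to the boundary, in this norm, loses a singularity.
\item[(iii)] On every closed manifold of dimension $n$ there is a Tonelli Hamiltonian with a weak KAM solution that loses a singularity.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The hypersurface $\Sigma$ is compact and has definite second fundamental form. By the cubic form theorem it has a nonquadric point $P^0$. Choose linear coordinates in which $\Sigma$ near $P^0$ consists of the points
\[
  P(p)=P^0+(-H(p),p),\qquad p\in\R^{n-1},
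\]
with $H$ normalized as in Proposition~\ref{prop:local}. Use the dual coordinates for positions. Then $\nabla K(P(p))$ is a positive multiple of $(1,\nabla H(p))$.

Take $f$ and $x(\tau)$ from the proposition. Let $F$ be a smooth function on $\Sigma$, positive away from $P^0$, such that $F(P(p))=f(p)$ for $|p|\le r_0/2$. Put
\begin{equation}\label{eq:u}
  u(X)=\min_{P\in\Sigma}\,[P\cdot X+F(P)].
\end{equation}
This function is concave, and its superdifferential is the convex hull of the points of minimum. So $K\le0$ on every superdifferential and $K(\nabla u)=0$ at every point of differentiability, which means that $u$ is a viscosity solution.

For large $|X|$, the function in brackets divided by $|X|$ is a $C^2$-small perturbation of a height function on $\Sigma$. It then has a unique and nondegenerate minimum. Hence $u$ is smooth outside some ball $\{|X|<R\}$.

At $X=0$ the only point of minimum is $P^0$, so the origin is regular. For small $X$ all points of minimum are close to $P^0$. At $X=(-\tau,x(\tau))$ we have
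\[
  P(p)\cdot X+F(P(p))=P^0\cdot X+p\cdot x(\tau)+\tau H(p)+f(p).
\]
Thus for small $\tau>0$ the points of minimum are $P(p_\pm)$, and $X$ is singular. As $\tau$ decreases, the velocity of this curve is a convex combination of the vectors $(1,\nabla H(p_\pm))$. It is therefore a nonnegative combination of $\nabla K(P(p_\pm))$. The sum of the two coefficients is continuous in $\tau$ and bounded away from zero and infinity. A bi-Lipschitz change of time makes this sum equal to one, and gives a generalized characteristic that reaches the origin in finite time.

(ii) Now $u(X)\to-\infty$ as $|X|\to\infty$. For a large constant $a$, the convex domain $\{u+a>0\}$ is bounded and contains both the curve and the ball $\{|X|\le R\}$. Its boundary is smooth, because $\nabla u\in\Sigma$ does not vanish there. By \eqref{eq:u}, its closure is the intersection of the half-spaces $P\cdot X+F(P)+a\ge0$, $P\in\Sigma$. Each of these affine functions is the distance to the boundary of its half-space. Their minimum $u+a$ is therefore the distance to the boundary of the domain.

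(iii) Take any $K$ as above, and identify a coordinate neighbourhood in the manifold with $\R^n$. Enlarge $R$ so that the curve lies in $\mathcal B=\{|X|\le R\}$, and let $\mathcal B'=\{|X|<2R\}$. Choose a function $\tilde u$ on the manifold that equals $u$ in $\mathcal B'$ and is smooth outside $\mathcal B$. Interpolating between $K$ and a Riemannian kinetic energy with a cutoff in $X$, we obtain a Tonelli Hamiltonian $\tilde K(X,P)$ equal to $K(P)$ over $\mathcal B'$.

The function $W(X)=\tilde K(X,\nabla\tilde u(X))$ is smooth outside $\mathcal B$ and vanishes in $\mathcal B'\setminus\mathcal B$. Extend it by zero to $\mathcal B$. Then $\tilde K-W$ is a Tonelli Hamiltonian, and $\tilde u$ is a viscosity solution of $\tilde K(X,\nabla\tilde u)-W(X)=0$ on the whole manifold. Hence it is a weak KAM solution \cite{Fathi}. Nothing has changed near the curve, so $\tilde u$ loses a singularity.
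\end{proof}

For the Euclidean norm, generalized characteristics of the distance function never leave the medial axis \cite{Lie,ACNS}. By part (ii), in dimension three and higher this property distinguishes Euclidean norms from all other smooth norms with positively curved unit sphere.

\section{Conclusions}

Generalized characteristics preserve the cut locus, but they do not preserve the singular set. The exceptional times form a null set, they are absent for analytic data, and a shock can approach them no faster than logarithmically. We close with some questions that these results leave unanswered.

Our examples exhibit a single exceptional time. We do not know whether the regular times on a generalized characteristic issued from a shock can be dense, or can have positive Hausdorff dimension.

Corollary~\ref{cor:analytic} uses analyticity of the initial datum as well as of the Hamiltonian. A weak KAM solution is determined by an infinite past, so the argument does not show it to be subanalytic. The Hamiltonians in Theorem~\ref{thm:stationary}(iii) are only $C^\infty$, and it would be interesting to know whether they can be made analytic.

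Finally, the examples concern the inclusion \eqref{eq:GC} and its subclass of weak noise velocities. They are not strict characteristics, since the mechanism depends on the difference between $v^\dagger$ and $v^*$. It is natural to ask what this difference does on large scales, for instance to the distribution of mass among weak shocks when the initial datum is rough or random.

\end{document}
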